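\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\cQ}{{\cal Q}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cL}{{\cal L}}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large Multi-Body Forces of D-Particles\\[1mm]
to All Loop Orders in Matrix Theory}

\vspace{1cm}
Abstract
\end{center}
Okawa and Yoneya showed that D-particle scattering in two-loop Matrix theory, recoil included, agrees with 11 dimensional supergravity. We show that their result is not corrected at any higher loop order. For an arbitrary number of D-particles, a change of variables removes every interaction with fewer than eight derivatives, except the one-loop $v^4$ term and the two-loop $v^6$ term. These two are fixed, together with all their spin dependence, by a single coefficient. The proof uses the supersymmetric Ward identity and the decoupling of distant particles. It settles the case of four or more particles, which Sethi and Stern left open. We also show by direct calculation that the three-loop $v^6$ term reported by Dine, Echols and Gray cancels.

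\section{Introduction}

In Matrix theory \cite{bfss} the gravitational force between D-particles arises from loops of the strings stretched between them. One loop gives the potential $v^4/r^7$ \cite{dkps}, and two loops give its first nonlinear correction $v^6/r^{14}$ \cite{bbpt}. Okawa and Yoneya extended the comparison with supergravity to arbitrary multi-body configurations \cite{oy1} and then included the recoil of the particles \cite{oy2}. They found complete agreement to second order in the Newton constant.

The loop expansion, however, is not an expansion in the velocity. At $L$ loops, dimensional analysis allows a term $v^6/r^{3L+8}$ which couples as many as $L+1$ particles. For $L>2$ classical supergravity has nothing of this form. The two-loop agreement therefore describes the full $v^6$ interaction only if all such terms are absent.

For two particles, supersymmetry is known to protect the $v^4$ and $v^6$ terms \cite{pss,hks,np,km2}. For more particles the known results concern the terms with the largest number of fermions. Sethi and Stern \cite{ss}, extending \cite{lowe}, showed that the eight-fermion partners of $v^4$ are one-loop exact for every $SU(N)$, and that the twelve-fermion partners of $v^6$ are two-loop exact for $SU(3)$. For $N>3$ they could protect only special structures, and they expected others to be renormalized. This expectation rested on the work of Dine, Echols and Gray \cite{deg}, who had reported a three-loop $v^6$ force among four particles with no counterpart in supergravity.

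The purpose of this paper is to show that no such renormalization occurs. We define the order of a term as the number of time derivatives plus half the number of fermions, and write $H^{(L,k)}$ for the $L$-loop term of order $k$ in the effective Hamiltonian. Our result is the following.

\begin{quote}\it
For any number of clusters of D-particles, and to all orders in the coupling $g$, a local change of variables brings the effective Hamiltonian to the form
\begin{equation}
H=H^{(0,2)}+gH^{(1,4)}+g^2H^{(2,6)}+(\mbox{terms of order}\geq 8).
\label{main}
\end{equation}
Up to such changes of variables, $H^{(1,4)}$ and $H^{(2,6)}$, including their fermionic parts, are determined by the coefficient of $v^4/r^7$.
\end{quote}

It follows that there is no force among four or more clusters below order eight. It also follows that the phase shift of \cite{oy2} is exact in $g$ up to terms of order $v^7$, where the agreement is known to end. Like the earlier non-renormalization theorems, (\ref{main}) concerns the derivative expansion of the effective action and takes its supersymmetry as input. We need neither the explicit corrections to the transformation laws nor the closure of their algebra.

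Our starting point is an idea of \cite{ss}, where supersymmetry is used to show that certain multi-fermion terms are harmonic along every direction in the Cartan subalgebra. We derive a weaker condition which holds for all terms of order less than eight. The main new step is to show that this condition is incompatible with clustering as soon as three particles are involved.

In section 2 we describe the effective action and characterize the interactions that can be removed. In section 3 we solve the linearized supersymmetry constraint, first for two clusters and then for many. In section 4 we prove (\ref{main}), compare with supergravity, and exhibit the diagram which cancels the term of \cite{deg}.

\section{Effective Action and Equations of Motion}

\subsection{Supersymmetry and clustering}

Let us consider clusters $a=1,\ldots,n$ of $N_a$ coincident D-particles, with positions $x_a\in{\bf R}^9$ and 16-component spinors $\theta_a$. The case $N_a=1$ is a generic point of the Coulomb branch. We set $\ell_s=1$, $g=g_s$ and $x_{ab}=x_a-x_b$. The one-particle irreducible action in the background gauge is
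\begin{equation}
\Gamma={1\over g}\int dt\,\Bigl[\sum_a{N_a\over2}\bigl(\dot x_a^2+i\theta_a\dot\theta_a\bigr)+\sum_{L\geq1}g^L\cL^{(L)}\Bigr],
\label{gamma}
\end{equation}
where each $\cL^{(L)}$ is expanded in time derivatives and fermions. Massless internal lines are treated in the usual way, by dimensional regularization. The bosonic part of the one-loop term begins at order four \cite{dkps,okawa},
\begin{equation}
\cL^{(1)}\big|_{\theta=0}=\sum_{a<b}{15\over16}N_aN_b{\dot x_{ab}^4\over|x_{ab}|^7}+\cdots .
\label{oneloop}
\end{equation}

Each index loop of a diagram carries a cluster label. Collecting the diagrams whose labels form the set $I$, we write $\cL^{(L)}=\sum_I\cL^{(L)}_I$. The term $\cL_I^{(L)}$ is the same as in the theory which contains only the clusters in $I$. It is $Spin(9)$ invariant, and it depends only on the differences of the $x_a$ and of the $\theta_a$, since the overall $U(1)$ decouples. We have $2\leq|I|\leq L+1$. When $|I|=L+1$, as for the four-body force at three loops, the diagrams contain no massless line.

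The quantities $x$, $\theta$, $d/dt$ and $g$ have dimensions $1$, $3/2$, $1$ and $3$. Hence the coefficient of a monomial with $q$ velocities and $2m$ fermions is homogeneous in the positions, of degree $-p$ with
\begin{equation}
p=3L-4+2q+3m .
\label{degree}
\end{equation}
The only cases with $p<2$ are $L=1$, $m=0$, $q\leq1$, and they are absent by (\ref{oneloop}). Terms with higher time derivatives also have $p\geq2$.

We use two general properties of $\Gamma$.

\medskip\noindent
{\it Supersymmetry.} $\Gamma$ is invariant under sixteen local transformations which reduce at tree level to $\delta x_a^i=-i\epsilon\gamma^i\theta_a$, $\delta\theta_a=\dot x_a^i\gamma^i\epsilon$. This is the Ward identity derived in the background gauge, for arbitrary trajectories, by Kazama and Muramatsu \cite{km1}. As is standard, we assume that the regularization respects it.

\medskip\noindent
{\it Clustering.} Let $\rho$ and $R$ be the smallest and the largest of the distances $|x_{ab}|$ within $I$. A coefficient function $F$ of degree $-p$ in $\cL_I^{(L)}$ is smooth for $\rho>0$, and
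\begin{equation}
|\partial^\alpha F|\leq C_\alpha\,R^{-1/2}\rho^{\,1/2-p-|\alpha|}
\label{bound}
\end{equation}
for every multi-index $\alpha$. We call a homogeneous function with this property {\it admissible} on $I$.

\medskip
For two clusters (\ref{bound}) is just homogeneity. For more clusters it follows from the power counting of the large-mass expansion \cite{smirnov}. If $R\gg\rho$, the clusters split into distant groups. The lines joining different groups have masses of order $R$. They carry conserved charges and so form closed loops. In each term of the expansion, the subdiagrams containing these lines shrink to local vertices.

A subdiagram with $\ell\geq1$ loops, whose external legs have total dimension $d$, scales as $R^{4-3\ell-d}$. If it is the whole diagram, this factor is at most $R^{-p}$. Otherwise it has at least two quantum legs, because the diagram is irreducible, and so $d\geq2$. In either case its degree is at most $-1$. The same count applies to the subdiagrams at every intermediate scale, so that no positive power of a large scale can arise. Dimensional analysis then gives $R^{-1}\rho^{1-p}$, and each derivative costs at most $1/\rho$. The exponent $1/2$ in (\ref{bound}) leaves room for logarithms.

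Derivatives of admissible functions are admissible. So is the product of two such functions with $p,p'\geq1$ on overlapping sets $I$ and $I'$. Indeed, one of $R_I$ and $R_{I'}$ is at least $R_{I\cup I'}/2$, and the other is at least $\rho_{I\cup I'}$.

\subsection{Canonical form of the equations of motion}

We introduce $v_a$ as an independent variable of order one, replacing $\dot x_a^2/2$ in the free action by $v_a\cdot\dot x_a-v_a^2/2$. The free equations of motion become
\[
\dot x_a-v_a=0,\qquad \dot v_a=0,\qquad \dot\theta_a=0 .
\]
After partial integration, $\cL^{(L)}$ is a function of $(x,v,\theta)$ plus multiples of these three expressions. The latter are removed by shifts of $v$, $x$ and $\theta$ of order $g^L$, which otherwise affect only higher loops. Repeating this for $L=1,2,\ldots$, we obtain
\begin{equation}
\Gamma={1\over g}\int dt\,\Bigl[\sum_aN_a\Bigl(v_a\cdot\dot x_a+{i\over2}\theta_a\dot\theta_a\Bigr)-H\Bigr],\qquad
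H=\sum_{L,k}g^LH^{(L,k)},
\end{equation}
where the only tree-level term is $H^{(0,2)}=\sum_aN_av_a^2/2$.

The terms generated in this process are products of derivatives of coefficient functions on overlapping sets. Hence $H^{(L,k)}=\sum_IH_I^{(L,k)}$ has admissible coefficients with $p\geq2$, and retains the other properties listed above. The brackets are
\[
\{x_a^i,v_b^j\}={\delta_{ab}\delta^{ij}\over N_a},\qquad
\{\theta_{a\alpha},\theta_{b\beta}\}=-i\,{\delta_{ab}\delta_{\alpha\beta}\over N_a},
\]
and they lower the order by one.

By Noether's theorem there are conserved charges
\[
Q_\alpha=\sum_{L,k}g^LQ_\alpha^{(L,k)},\qquad Q_\alpha^{(0,2)}=\sum_aN_av_a^i(\gamma^i\theta_a)_\alpha ,
\]
where $Q^{(L,k)}_\alpha$ has order $k-1/2$. For $L\geq1$ its coefficients are smooth at distinct positions, and homogeneous of degree at most $2-3L<0$. Let us define
\begin{equation}
D=\sum_av_a\cdot\partial_a,\qquad
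\cQ_\alpha=\sum_a\Bigl[(\gamma^i\theta_a)_\alpha\,\partial_{ai}+i\,v_a^i\gamma^i_{\alpha\beta}{\partial\over\partial\theta_{a\beta}}\Bigr],
\end{equation}
with $\partial_a=\partial/\partial x_a$. These are the time derivative and the supersymmetry variation of the free theory. The conservation law $\{Q_\alpha,H\}=0$ then reads
\begin{equation}
\cQ_\alpha H^{(L,k)}=DQ_\alpha^{(L,k)}+\sum\bigl\{Q_\alpha^{(L',k')},H^{(L'',k'')}\bigr\}.
\label{ward}
\end{equation}
The sum runs over $L',L''\geq1$ with $L'+L''=L$ and $k'+k''=k+2$. This equation holds for every subsystem of clusters.

\subsection{Removable interactions}

The canonical transformation generated by $g^LJ$ changes $H$ by $-g^LDJ$, plus terms of higher loop order. In order to repeat this step, we need $J$ to be polynomial in the velocities and to satisfy (\ref{bound}). Let us show that this can always be arranged.

Let $A(x,v,\theta)$ be homogeneous of degree $q$ in $v$, with admissible coefficients of degree $-p$, $p\geq2$. We regard $x$, $v$ and an auxiliary vector $w$ as points of ${\bf R}^{9|I|}$, and suppress $\theta$. We define the eikonal integral and the Saint-Venant operator \cite{sh} by
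\begin{align}
\chi[A]&=\int_{-\infty}^\infty dt\,A(x+vt,v),\\
WA&=\sum_{j=0}^q{(-1)^j\over j!}\,(w\cdot\partial)^{q-j}(v\cdot\partial)^j(w\cdot\partial_v)^jA .
\label{W}
\end{align}
Equivalently, $WA$ is obtained from $A$ by the substitution
\begin{equation}
v\;\longrightarrow\;v\,(w\cdot\partial)-w\,(v\cdot\partial),
\label{subst}
\end{equation}
with the derivatives acting on the coefficient functions.

\begin{quote}\it
The following four conditions are equivalent.\\
{\rm (i)} $A=DJ$, where $J$ is a polynomial in $v$ with smooth coefficients.\\
{\rm (ii)} $WA=0$.\\
{\rm (iii)} $A=DJ$, where $J$ is a polynomial in $v$ with admissible coefficients of degree $1-p$.\\
{\rm (iv)} $\chi[A]=0$.
\end{quote}
We write $A\simeq0$ for condition (i). Equivalences of this type are classical in integral geometry \cite{sh}. We give the proof because our functions are singular and we need the bound in (iii).

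The substitution (\ref{subst}) annihilates $D=v\cdot\partial$, so (i) implies (ii). It is clear that (iii) implies (i) and (iv).

Assume (ii), and set
\begin{equation}
J(x,v)=\int_{-\infty}^0dt\,A(x+vt,v),
\label{J}
\end{equation}
so that $DJ=A$. The integral converges if no $v_{ab}$ is parallel to $x_{ab}$. The excluded velocities form subspaces of codimension eight, and their complement is connected. Differentiating under the integral gives
\begin{align*}
(w\cdot\partial_v)^qJ&=\sum_{j=0}^q{q\choose j}\int_{-\infty}^0dt\;t^{q-j}\,\bigl[(w\cdot\partial)^{q-j}(w\cdot\partial_v)^jA\bigr](x+vt,v)\\
&=\int_{-\infty}^0dt\;t^q\,(WA)(x+vt,v,w)=0 .
\end{align*}
The second equality follows from (\ref{W}) by writing $v\cdot\partial=d/dt$ and integrating by parts. The boundary terms vanish at $t=0$ and fall off as $|t|^{1-p}$. Thus $J$ is a polynomial in $v$, of degree $q-1$.

To bound $J$, we take unit vectors $v$ for which every $v_{ab}$ has a component of length at least $\varepsilon$ orthogonal to $x_{ab}$. For a small $\varepsilon$ independent of $x$, such vectors fill at least half of the unit sphere. They satisfy $|x_{ab}+v_{ab}t|\geq c\,(|x_{ab}|+|t|)$, and so
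\[
|\partial^\alpha J|\leq CR^{-1/2}\int_0^\infty dt\,(\rho+t)^{1/2-p-|\alpha|}\leq C'R^{-1/2}\rho^{\,3/2-p-|\alpha|}.
\]
A homogeneous polynomial of given degree which is bounded on half of the sphere has bounded coefficients. This proves (iii). By (\ref{J}), $J$ also inherits the symmetries of $A$.

Finally assume (iv). Choose $x,v,w$ such that $x_{ab},v_{ab},w_{ab}$ are linearly independent for every pair. On the plane $x+{\rm span}(v,w)$ the function $\phi=WA(\cdot\,,v,w)$ is smooth, and its first derivatives are integrable since $p\geq2$. By (\ref{subst}), replacing $(v,w)$ by another basis $(v',w')$ only multiplies $\phi$ by a nonzero constant. The integral of $WA(\cdot\,,v',w')$ along $v'$ equals $(w'\cdot\partial)^q\chi[A]=0$, because the terms with $j>0$ in (\ref{W}) are total derivatives. Hence $\phi$ and its first derivatives integrate to zero along every line in the plane. The Radon transform is injective on integrable functions, so $\phi$ is constant, and it vanishes because it decays. This gives (ii) for generic arguments, and everywhere by continuity.

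\section{Supersymmetric Interactions below Eighth Order}

We now study the homogeneous version of (\ref{ward}),
\begin{equation}
\cQ_\alpha A\simeq0,\qquad\alpha=1,\ldots,16 .
\label{linear}
\end{equation}
Here $A$ has order $k\leq7$ and shares the properties of $H_I^{(L,k)}$ for some $L\geq1$ and some $I$.

\subsection{A differential equation for the interaction}

For real numbers $u_a$, we define
\begin{equation}
\partial_u=\sum_au_a\partial_a,\qquad \Delta_u=\partial_u\cdot\partial_u,\qquad
\Sigma_\alpha=\gamma^i_{\alpha\beta}\,\partial_{ui}\sum_au_a{\partial\over\partial\theta_{a\beta}} .
\end{equation}
The operators $\Sigma_\alpha$ are those applied in \cite{ss} to the twelve-fermion terms. Both $\Sigma_\alpha$ and $\cQ_\alpha$ commute with $D$, and they satisfy
\begin{equation}
\Sigma_\alpha\cQ_\beta+\cQ_\beta\Sigma_\alpha=\delta_{\alpha\beta}\,\Delta_u .
\end{equation}
Since $\cQ_j$ anticommutes with $\Sigma_1,\ldots,\Sigma_{j-1}$, (\ref{linear}) gives
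\[
\cQ_j\,\Sigma_j\Sigma_{j-1}\cdots\Sigma_1A\simeq\Delta_u\,\Sigma_{j-1}\cdots\Sigma_1A .
\]
Using this for $j=16,15,\ldots,1$, we find
\begin{equation}
\Delta_u^{16}A\simeq\cQ_1\cdots\cQ_{16}\,\Sigma_{16}\cdots\Sigma_1A .
\label{clifford}
\end{equation}
A term of order $k\leq7$ contains at most fourteen fermions, and each $\Sigma_\alpha$ removes one. The right hand side therefore vanishes, and
\begin{equation}
\Delta_u^{16}A\simeq0\qquad\mbox{for every }u .
\label{poly}
\end{equation}

Now $2\,\partial_a\cdot\partial_b=(\partial_a+\partial_b)^2-\partial_a^2-\partial_b^2$ is a combination of three commuting operators of the form $\Delta_u$. Every monomial of degree 46 in three variables contains one of them to at least the sixteenth power. Thus
\begin{equation}
(\partial_a\cdot\partial_b)^{46}A\simeq0\qquad\mbox{for all }a,b,
\label{mixed}
\end{equation}
including $a=b$. The value of the exponent will play no role.

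\subsection{Two clusters}

For $I=\{1,2\}$, $A$ depends only on the relative variables, which we call $x,v,\theta$. The equivalence of (i) and (iv) turns (\ref{linear}) and (\ref{poly}) into
\begin{equation}
\cQ_\alpha\chi=0,\qquad(\partial_x^2)^{16}\chi=0,\qquad\chi=\chi[A].
\end{equation}

Let us first note that the bosonic part determines the rest. If $\chi_{2m}$ is the nonzero component of $\chi$ with the fewest fermions, the first equation gives $v^i\gamma^i\,\partial\chi_{2m}/\partial\theta=0$. The matrix $v^i\gamma^i$ is invertible, so $m=0$. Hence $\chi_0=0$ implies $\chi=0$, and then $A\simeq0$.

Rotational invariance and (\ref{degree}) give
\begin{equation}
\chi_0=c\,{|v|^{k-1}\over b^{\,p-1}},\qquad p=3L+2k-4\geq2,
\end{equation}
where $b$ is the impact parameter. Under $v\to-v$ the integral $\chi_0$ is multiplied by $(-1)^k$, so $c=0$ for odd $k$. The Laplacian acts in the eight directions orthogonal to $v$, where
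\[
\partial_x^2\,b^{-s}=s(s-6)\,b^{-s-2}.
\]
Therefore $c\neq0$ requires $p=3$, $5$ or $7$. For even $k$ the solutions are $(L,k)=(1,2)$, $(3,0)$ and $(1,4)$. For $k=0$, the velocity-independent part of (\ref{linear}) is $(\gamma^i\theta)_\alpha\partial_iA=0$, which forces $A=0$. We conclude:

\begin{quote}\it
For two clusters, $A\simeq0$ unless $(L,k)=(1,2)$ or $(1,4)$. In these two cases, $A\simeq0$ if the eikonal integral of its bosonic part vanishes.
\end{quote}
This is consistent with the $SU(2)$ results of \cite{pss,hks,np,km2}.

\subsection{Three or more clusters}

Let $|I|\geq3$, and decompose $A$ according to its degree in $v$. Apply $W$ to one component, and let $F(x)$ be the coefficient of any monomial in $v,w,\theta$ in the result. The operator $W$ commutes with $\partial_a$ and annihilates total derivatives, so (\ref{mixed}) becomes an exact equation,
\begin{equation}
(\partial_a\cdot\partial_b)^\nu F=0\qquad(a,b\in I,\quad\nu=46).
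\label{pluri}
\end{equation}
We now show that {\it an admissible function of three or more points which satisfies (\ref{pluri}) is zero}.

We first examine $F$ near $x_1=x_2$. Put $y=x_1-x_2$, and denote the positions other than $x_1$ collectively by $z$. For fixed $z$, we have $(\partial_y^2)^\nu F=0$ in a punctured ball around $y=0$. Separation of variables in nine dimensions gives an expansion in
\begin{equation}
|y|^{2j}\,Y_l(y)\qquad\mbox{and}\qquad|y|^{2j-7-2l}\,Y_l(y),\qquad0\leq j<\nu,
\label{modes}
\end{equation}
where the $Y_l$ are harmonic polynomials of degree $l$. The two families of radial exponents differ by odd integers, so there are no logarithms. By (\ref{bound}), $F$ grows at most as a fixed power of $1/|y|$, and only finitely many terms of the second family can occur. Thus
\begin{equation}
F={P(y;z)\over|y|^s}+F_{\rm reg}(y;z),\qquad s\mbox{ odd},
\label{split}
\end{equation}
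where $P$ is a polynomial in $y$ and $F_{\rm reg}$ extends smoothly to $y=0$.

The coefficients in this expansion are integrals of $F$ over a small shell $\varepsilon\leq|y|\leq2\varepsilon$. Both terms of (\ref{split}) therefore depend smoothly on $z$. Moreover, $F$ tends to zero uniformly on the shell when a third cluster is taken to infinity, by (\ref{bound}). Hence
\begin{equation}
P(y;z)\longrightarrow0\qquad\mbox{as }|x_3|\to\infty .
\label{decay}
\end{equation}

Suppose that $P$ is not identically zero. We choose the odd integer $s$ as small as possible, allowing negative values. Then $P$ is not divisible by $y^2$ for some $z$. We apply (\ref{pluri}) with $a=1$, $b=3$, for which $\partial_1=\partial_y$. A single application of the operator gives
\[
\partial_y\cdot\partial_3\,{P\over|y|^s}={y^2\,\partial_y\cdot\partial_3P-s\,y\cdot\partial_3P\over|y|^{s+2}} .
\]
After $\nu$ applications the first term of (\ref{split}) becomes $\tilde P/|y|^{s+2\nu}$, where $\tilde P$ is a polynomial and
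\begin{equation}
\tilde P\equiv(-1)^\nu\,s(s+2)\cdots(s+2\nu-2)\,(y\cdot\partial_3)^\nu P\qquad{\rm mod}\;y^2 .
\label{leading}
\end{equation}
By (\ref{pluri}), $\tilde P/|y|^{s+2\nu}$ must cancel a function which is smooth at $y=0$. A nonzero polynomial times an odd power of $|y|$ is never smooth there. Otherwise its lowest homogeneous part would be a polynomial, and $|y|$ would be a rational function. Hence $\tilde P=0$. The numerical factor in (\ref{leading}) is nonzero because $s$ is odd, and we obtain
\begin{equation}
(y\cdot\partial_3)^\nu P(y;z)=0\qquad\mbox{for all complex }y\mbox{ with }y^2=0 .
\label{null}
\end{equation}

Fix such a vector $y=e+ie'\neq0$, where $e$ and $e'$ are real, orthogonal and of equal length. Acting on (\ref{null}) with $(\bar y\cdot\partial_3)^\nu$ gives
\begin{equation}
\bigl[(e\cdot\partial_3)^2+(e'\cdot\partial_3)^2\bigr]^\nu P(y;z)=0 .
\end{equation}
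Let $x_3$ move in the real two-plane through its original position spanned by $e$ and $e'$. For generic $z$ this plane misses the other clusters. Then $P(y;z)$ is a polyharmonic function on the entire plane, and it tends to zero at infinity by (\ref{decay}). By Liouville's theorem it vanishes.

By continuity in $z$, it follows that $P$ vanishes on the whole cone $y^2=0$. Since $y^2$ is irreducible, it divides $P$, contrary to our choice of $s$. We conclude that $P=0$, so that $F$ is smooth at $x_1=x_2$.

The same argument applies at $x_1=x_b$ for each $b$, since a third cluster is always available. As a function of $x_1$, $F$ is therefore polyharmonic on all of ${\bf R}^9$. It tends to zero at infinity by (\ref{bound}), and so $F=0$. Thus $WA=0$, and by section 2.3:

\begin{quote}\it
For three or more clusters, every solution of (\ref{linear}) of order $k\leq7$ satisfies $A\simeq0$.
\end{quote}

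\section{Effective Action to All Loop Orders}

\subsection{Absence of higher-loop corrections}

We prove (\ref{main}) by induction on $L$. Suppose that at loop orders from $1$ to $L-1$ we have arranged
\begin{equation}
H^{(\ell,k)}=Q_\alpha^{(\ell,k)}=0\qquad\mbox{for }k\leq7,\quad(\ell,k)\neq(1,4),(2,6),
\label{hyp}
\end{equation}
in every subsystem. For $L=1$ there is nothing to assume.

Consider (\ref{ward}) at loop order $L$, with $k\leq7$. By (\ref{hyp}), a nonzero bracket in the sum needs $k'\geq4$ and $k''\geq4$. Since $k'+k''\leq9$, both are at most five, and so both factors are of type $(1,4)$. The sum is therefore absent unless $(L,k)=(2,6)$. In all other cases we have $\cQ_\alpha H^{(L,k)}\simeq0$. This holds for every subsystem, so induction on $|I|$ gives
\begin{equation}
\cQ_\alpha H_I^{(L,k)}\simeq0\qquad\mbox{for each }I .
\end{equation}

Section 3 now shows that $H_I^{(L,k)}\simeq0$, except possibly for two-body terms of type $(1,2)$ or $(1,4)$. The bosonic part of the $(1,2)$ term vanishes by (\ref{oneloop}), so this term is also trivial. Hence, for $k\leq7$ and $(L,k)\neq(1,4),(2,6)$, we have $H^{(L,k)}_I=DJ_I$ with $J_I$ admissible.

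We remove all these terms by the canonical transformation generated by $g^L\sum_IJ_I$. It leaves the lower loop orders unchanged. At higher loop orders it adds brackets of admissible functions, which are again admissible, so all the properties of section 2 are preserved.

After this transformation, (\ref{ward}) reduces to $DQ_\alpha^{(L,k)}=0$. Thus $Q_\alpha^{(L,k)}$ is constant along straight trajectories. Its coefficients have negative degree, so it tends to zero along every generic trajectory, and must vanish. This establishes (\ref{hyp}) at loop order $L$ and proves (\ref{main}).

Let us turn to uniqueness. Let $H'$ be any other Hamiltonian with the properties of section 2, with the same $N_a$ and the same bosonic term (\ref{oneloop}). We bring both Hamiltonians to the form (\ref{main}).

The difference of their $(1,4)$ terms solves (\ref{linear}), and its bosonic eikonal integral is zero. By section 3 it can be removed by a canonical transformation, which preserves the form (\ref{main}). The charges $Q^{(1,4)}_\alpha$ then agree as well, since their difference is annihilated by $D$. The brackets in (\ref{ward}) at $(L,k)=(2,6)$ are now the same in the two theories. Hence the difference of the $(2,6)$ terms solves (\ref{linear}), and it too can be removed. This proves the second part of our result.

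\subsection{Scattering with recoil and comparison with supergravity}

As in \cite{oy2}, the phase shift is the value of the effective action on the solution of its own equations of motion. Recoil is described by tree diagrams whose vertices are taken from $\Gamma$. Our changes of variables do not affect the scattering, because the shifts of $x_a$ vanish at large separation and those of $v_a$ fall off at least as $\rho^{-2}$.

Set $\theta_a=0$ and rescale all velocities by $\lambda$, keeping the positions at $t=0$ fixed. After a rescaling of time, a term of order $k$ in the action is multiplied by $\lambda^{k-1}$. A tree with vertices $(L_i,k_i)$ therefore scales as
\begin{equation}
g^{\sum_iL_i-1}\;\lambda^{1+\sum_i(k_i-2)} .
\end{equation}
By (\ref{main}), only three trees contribute below $\lambda^7$. The single vertex $(1,4)$ is of order $\lambda^3$. The single vertex $(2,6)$, and the recoil diagram with two vertices $(1,4)$, are of order $g\lambda^5$.

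These make up the one- and two-loop phase shifts at orders $v^3$ and $v^5$. Okawa and Yoneya \cite{oy1,oy2} showed that those phase shifts equal the first- and second-order results of classical 11 dimensional supergravity with a compact light-like direction. In that theory the term of $j$-th order in the Newton constant scales as $v^{2j+1}$. We conclude that
\begin{equation}
\delta_{\rm Matrix}=\delta_{\rm sugra}+O(v^7)\qquad\mbox{to all orders in }g,
\label{phase}
\end{equation}
for any number of clusters, with recoil included on both sides.

The remainder in (\ref{phase}) cannot be improved. The one-loop phase shift contains the term ${3\over2}N_1N_2\,v^7/b^{14}$ \cite{dkps,km1}, whereas the $v^7$ term of classical supergravity is proportional to $g^2$.

\subsection{A three-loop calculation in Matrix theory}

Our result conflicts with the three-loop term in eq.~(44) of \cite{deg}. Let us check directly that this term cancels. We use the method of that paper, in which the strings are integrated out in order of decreasing mass.

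We take four D-particles in Euclidean time. Particles 1 and 2 are at rest near the origin, with separation $r$. Particle 3 is at $x$ and has velocity $v$, and $r\ll|x|\ll|x_4|$. The matrix Lagrangian is normalized as ${1\over4g}\Tr\,F_{\mu\nu}F_{\mu\nu}+\cdots$, with $\mu,\nu=0,\ldots,9$.

Integrating out the strings ending on particle 4 gives, among other terms, a mass term for the remaining $U(3)$ matrices,
\begin{equation}
{1\over2g}M_{ij}\Tr\,X^iX^j,\qquad M_{ij}=-{15\over16}\,g\,v_4^4\,\partial_i\partial_j{1\over|x_4|^7},\qquad M_{ii}=0 .
\end{equation}
The term of \cite{deg} is proportional to $M_{ij}v^iv^j/(r|x|^7)$. There are two contributions of this form, according to whether $M$ is inserted on a string of mass $|x|$ or on one of mass $r$.

Consider the first case. Let $f_{0i}=v^i$ be the field strength of particle 3. The bosons of mass $|x|$ have the kinetic operator $(\omega^2+x^2)\delta_{\mu\nu}+2if_{\mu\nu}+M_{\mu\nu}$. We expand their determinant to first order in $M$ and second order in $v$. Terms proportional to $\delta_{ij}$ drop out because $M$ is traceless, and each string contributes
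\[
\int{d\omega\over2\pi}\,{4M_{ij}v^iv^j\over(\omega^2+x^2)^3}={3\over4}\,{M_{ij}v^iv^j\over|x|^5}.
\]
The dependence on the $U(2)$ matrix $Y$ of particles 1 and 2 is obtained by replacing $|x|^{-5}$ with $\Tr\,|x-Y|^{-5}$. The off-diagonal fluctuations of $Y$ give $\langle\Tr\,Y^kY^l\rangle=g\,\delta^{kl}/r$. Using $\partial^2|x|^{-5}=-10\,|x|^{-7}$, we find
\begin{equation}
\cL_{\rm heavy}={3\over4}M_{ij}v^iv^j\cdot{g\over2r}\,\partial^2{1\over|x|^5}=-{15\over4}\,{g\,M_{ij}v^iv^j\over r\,|x|^7}.
\label{heavy}
\end{equation}
This is the contribution found in \cite{deg}.

In the second case, the loop of mass $|x|$ contains no $M$ and gives the usual one-loop potential \cite{kt},
\[
-{15\over16|x|^7}\,{\rm STr}\Bigl[\tr F^4-{1\over4}(\tr F^2)^2\Bigr],\qquad F=f-\cF .
\]
Here $\cF$ is the $U(2)$ field strength, $\tr$ acts on vector indices, and STr is the symmetrized color trace. The fermionic terms can be omitted, since $M$ does not enter the fermion propagators. The part quadratic in $v$ is
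\begin{equation}
-{15\over4|x|^7}\,\Tr\Bigl[v^iv^j\cF_{i\mu}\cF_{j\mu}+v^2\Bigl(\cF_{0\mu}\cF_{0\mu}-{1\over4}\cF_{\mu\nu}\cF_{\mu\nu}\Bigr)\Bigr].
\label{vertex}
\end{equation}

For the string of mass $r$, the linearized field strength is $\cF_{\mu\nu}=i(k_\mu Y_\nu-k_\nu Y_\mu)$ with $k=(\omega,x_{12})$. The insertion of $M$ changes its propagator by $-gM_{\mu\nu}/(k^2)^2$. Therefore
\begin{align}
\delta\langle\Tr\,\cF_{\mu\lambda}\cF_{\nu\lambda}\rangle&=-2g\int{d\omega\over2\pi}\,{k^2M_{\mu\nu}-k_\mu(Mk)_\nu-k_\nu(Mk)_\mu\over(k^2)^2}\nonumber\\
&=-{g\over r}\,M_{\mu\nu}+(\mbox{terms containing }Mx_{12}).
\end{align}
The terms containing $Mx_{12}$ are different tensor structures from (\ref{heavy}). They have the form of the variation of the mass term under a shift of $x_{12}$, and so depend on the definition of that variable. The remaining term, substituted in (\ref{vertex}), gives
\begin{equation}
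\cL_{\rm light}=+{15\over4}\,{g\,M_{ij}v^iv^j\over r\,|x|^7}.
\end{equation}
This cancels (\ref{heavy}) exactly. The contribution missing from \cite{deg} is thus the stress that particle 4 induces in the string between particles 1 and 2, which in turn acts on particle 3. The calculation makes no use of section 3, and so provides an independent check of (\ref{main}).

\section{Concluding Remarks}

We have shown that the two-loop equations of motion of D-particles are exact in the coupling up to terms of order eight, for any number of particles. This parallels the absence of double-trace $\partial^2F^4$ terms beyond two loops in four-gluon amplitudes \cite{bgrv}. We close with three directions for further work.

\begin{enumerate}
\item Construct the spin-dependent three-body action in supergravity. By section 4.1, any action with the supersymmetry, scaling and clustering properties of section 2, and with the correct $v^4$ coefficient, agrees with Matrix theory through order seven in all its fermionic terms. We have not verified these properties on the supergravity side when $\theta_a\neq0$. Agreement for spinning particles is therefore conditional on them.

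\item Study the terms of order eight, which include the four-body force of supergravity. At this order the right hand side of (\ref{clifford}) need not vanish. However, it involves only the sixteen-fermion part of $A$, evaluated at $\theta_a=u_a\theta$. If that part vanishes for all $u$, section 3.3 applies without change. The multi-body terms of order eight are thus determined by these aligned sixteen-fermion terms, and it would be enough to compare them on the two sides.

\item Extend the argument to other gauge groups and to higher-dimensional branes. When the number of transverse dimensions is even, the two families in (\ref{modes}) mix and logarithms appear, so the treatment of the singularities has to be modified.
\end{enumerate}

\end{document}
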